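\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,etoolbox}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\textup{(\alph*)}}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\AtEndEnvironment{Definition}{\null\hfill$\Diamond$}
\AtEndEnvironment{Notation}{\null\hfill$\Diamond$}
\AtEndEnvironment{Example}{\null\hfill$\Diamond$}
\AtEndEnvironment{Remark}{\null\hfill$\Diamond$}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lsec}{\lambda^{\mathrm{sec}}}

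\begin{document}

\title{Staircases, tensor powers and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Tubbenhauer on the growth of
tensor powers of monoid representations. Two antisymmetrizers on a staircase
split off, in every characteristic, a summand killed by all singular matrices.
The asymptotic formulas follow by counting dimensions, with exponential
convergence and without the extra hypotheses on the monoid. In particular, the
formula they conjectured holds for all finite monoids. We also prove their
variance bound for finite fusion graphs. For infinite graphs we show that it is
false as stated, and prove a corrected version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary reason why large tensor powers of a monoid
representation see almost nothing but the group of units.

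\subsection{Growth problems}

For a finite-dimensional representation $V$, let $b(n)$ be the number of
indecomposable summands of $V^{\otimes n}$ and $l(n)$ the number of its
composition factors, both with multiplicity. For a finite group acting
faithfully, some tensor power has a projective summand \cite{BK72}, and
projective summands then take up almost all of $V^{\otimes n}$ \cite{BS20}.
He \cite{He24} expressed the asymptotics of $b(n)$ through Brauer characters,
using the Perron--Frobenius theory for infinite matrices of \cite{LTV25}. For
arbitrary groups and monoids one still has $b(n)^{1/n}\to\dim V$ by
\cite{COT24}, where the proof rests on tilting modules.

\subsection{Growth problems for monoids}

He and Tubbenhauer conjectured that a finite monoid obeys the same asymptotic
formula as its group of units \cite[Conjecture 1]{HT25a}, and confirmed this
for several families \cite{HT25a,HT25b}. The difficulty is to find, in some
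tensor power, a direct summand on which the nonunits act as zero. A submodule
of this kind is easy to write down, but it need not split off.

Their main growth theorem \cite[Theorem 4.1.12]{HT25c} allows infinite monoids,
and produces such a summand under three hypotheses on the monoid. The proof
counts paths in a fusion graph, plays the count against the theorem of
\cite{COT24} to get a summand on which nonunits are nilpotent, and uses
idempotents to pass from nilpotent to zero. The asymptotics then come from
\cite{LTV25} and \cite{HT25a}. We know of no other proof.

\subsection{What we do}

In Section \ref{S:growth} we reprove this theorem. The summand is constructed
directly inside $V^{\otimes d(d+1)/2}$, where $d=\dim V$, by a formula that
involves neither the monoid nor the characteristic. The three hypotheses
therefore disappear. The only outside input is Fitting's lemma and textbook
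facts on projective modules and Brauer characters of finite groups. Fusion
graphs, Perron--Frobenius theory and the theorem of \cite{COT24} are not used.

One clause of the theorem bounds the error term, called the variance, by a
second largest eigenvalue of the fusion graph. It is treated in Section
\ref{S:variance}. We prove it as stated when the graph is finite. For infinite
graphs it cannot be proved as stated: we give counterexamples, together with
bounds that replace it.

Several ideas are borrowed. The computation in Lemma \ref{L:staircase} is a
tensor space version of James's pairing of a tableau with its row reversal
\cite[\S 10]{Ja78}, and the symmetric group is already used to split tensor
powers of semigroup representations in \cite{COT24}. Lemma \ref{L:absorb} is
the argument of \cite[Theorem 6.3]{BS20}, and Lemma \ref{L:projective} is due
to Bryant and Kov\'acs \cite{BK72}. For the character sums compare
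\cite{He24,HT25b}. What is new is the use of the staircase to remove the
nonunits.

\section{Asymptotic formulas}\label{S:growth}

\subsection{The setting}

Fix an algebraically closed field $k$ of characteristic $p\ge0$ and a monoid
$M$, finite or not. Let $G$ be its group of units and $I=M\setminus G$. Modules
are finite-dimensional. We fix a $kM$-module $V$ of dimension $d\ge1$ and
assume throughout that
\[
\text{no element of $I$ acts invertibly on $V$.}
\]
Then $I$ is the set of elements of determinant zero on $V$, so
$MIM\subseteq I$. We write $b^G(n)$ and $l^G(n)$ for the two statistics of the
restriction $\Res_G(V)$.

\begin{Notation}\label{N:characters}
Suppose that $G$ is finite and $\Res_G(V)$ is faithful, with Brauer character
$\chi$. (For $p=0$, all elements are $p$-regular and Brauer characters are
ordinary characters.) The subgroup $Z\le G$ of elements acting as scalars
embeds in $k^\times$, so $|Z|$ is invertible in $k$. For $g\in Z$ we have
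$\chi(g)=\omega(g)d$, where $\omega(g)$ is the complex lift of the scalar.
Let $\varphi_i$ be the Brauer characters of the simple $kG$-modules and
$\Phi_i$ those of their projective covers. Put $S(g)=\sum_i\varphi_i(g^{-1})$,
$T(g)=\sum_i\Phi_i(g^{-1})$ and
\[
a(n)=\frac{d^n}{|G|}\sum_{g\in Z}S(g)\,\omega(g)^n,\qquad
k(n)=\frac{d^n}{|G|}\sum_{g\in Z}T(g)\,\omega(g)^n.
\]
If instead $G$ is any group whose simple modules are all one-dimensional, put
$k(n)=d^n$. The two definitions agree when both apply, as $T$ is then the
regular character.
\end{Notation}

We recall what is to be proved. Consider the statements
\begin{enumerate}[label=(\Alph*)]
\item $b(n)\sim a(n)$,
\item $|b(n)/a(n)-1|\in\cO(|\lsec/d|^n+n^{-c})$ for some $c>0$,
\item $|b(n)-a(n)|\in\cO(|\lsec|^n+n^{c'})$ for some $c'>0$,
\end{enumerate}
and their analogs for $l(n)$ and $k(n)$. The eigenvalue $\lsec$ is discussed in
Section \ref{S:variance}. In \cite[Theorem 4.1.12]{HT25c} it is assumed that
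$\Res_G(V)$ is faithful and that $M$ is \emph{right-finite}, meaning $I=MX$ for
a finite set $X\subseteq I$. The assertions are:
\begin{enumerate}[label=(\roman*)]
\item (A)--(C) hold for $l(n)$ if $G$ is finite or all its simple modules are
one-dimensional.
\item Some $V^{\otimes N}$ has a nonzero summand killed by $I$, provided that
the simple $kM$-modules have bounded dimension and every nonunit is a left
multiple of an idempotent different from $1$.
\item (A)--(C) hold for $b(n)$ if $G$ is finite and either such a summand
exists, as in (ii), or a further assumption called the group-injective
condition holds.
\end{enumerate}

\begin{Definition}
A \textbf{group module} is a $kM$-module on which $I$ acts as zero. For finite
$G$, a group module is \textbf{good} if its restriction to $G$ is projective.
\end{Definition}

Both classes are \emph{tensor ideals}: they are closed under direct sums,
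summands, and tensoring with arbitrary $kM$-modules. The $kM$-submodules of a
group module are exactly its $kG$-submodules.

\subsection{Splitting off summands}

\begin{Lemma}\label{L:staircase}
For $N=d(d+1)/2$, the module $V^{\otimes N}$ has a nonzero summand $U$ which is
a group module.
\end{Lemma}

\begin{proof}
Index the tensor factors by the boxes of the staircase with rows of lengths
$d,d-1,\dots,1$. A basis $e_1,\dots,e_d$ of $V$ gives a basis $(e_u)$ of
$V^{\otimes N}$, indexed by the fillings $u$ of the boxes with letters
$1,\dots,d$. Let $t$ be the filling whose row of length $r$ reads
$r,r-1,\dots,1$. For $d=4$,
\[
t=\begin{matrix}4&3&2&1\\3&2&1\\2&1\\1\end{matrix}\;.
\]
\emph{Among the rearrangements of $t$, only $t$ has no letter repeated in a row
or column.} Indeed, in such a rearrangement each of the $d$ rows contains one
of the $d$ letters $1$. These lie in distinct columns, so, going upwards from
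the shortest row, each is in the last box of its row. Delete these boxes,
subtract $1$ from the other letters, and use induction on $d$.

Let $A=\sum\sgn(\pi)\pi$, summed over the permutations $\pi$ of the boxes that
preserve each row, and define $B$ in the same way with columns. These are
$kM$-endomorphisms of $V^{\otimes N}$. If $u$ repeats a letter in a row, the
terms of $Ae_u$ cancel in pairs, so $Ae_u=0$. The terms of $Ae_t$ are distinct
basis vectors up to sign, so $Ae_t\ne0$.

A column permutation $\pi\neq1$ turns $t$ into a different filling with no
repetition in a column. That filling must have a repetition in a row, so
$A\pi e_t=0$. Hence $ABe_t=Ae_t$, and by symmetry $BAe_t=Be_t$. Therefore
\[
AB(Ae_t)=ABe_t=Ae_t\neq0,
\]
and $AB$ is not nilpotent. By Fitting's lemma, $U=\im\big((AB)^j\big)$ is a
nonzero summand of $V^{\otimes N}$ for large $j$.

Finally, let $x\in I$. As $\dim xV<d$, every basis tensor of $(xV)^{\otimes N}$
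has a repetition in the first row, and so is killed by $A$. Thus $xA=Ax=0$ on
$V^{\otimes N}$. Since $U\subseteq\im A$, we get $xU=0$.
\end{proof}

\begin{Lemma}\label{L:absorb}
Suppose that $V^{\otimes N}$, for some $N\ge1$, has a nonzero summand in a
given tensor ideal. Then $V^{\otimes n}=P_n\oplus R_n$, with $P_n$ in that
ideal and $\dim R_n\in\cO(\theta^n)$ for some $0<\theta<d$.
\end{Lemma}

\begin{proof}
Write $V^{\otimes N}=U\oplus U'$ with $U\ne0$ in the ideal, and $n=qN+r$ with
$0\le r<N$. Expand $(U\oplus U')^{\otimes q}\otimes V^{\otimes r}$. The only
term without a factor $U$ is $R_n=(U')^{\otimes q}\otimes V^{\otimes r}$, and
$\dim R_n\le d^n(1-d^{-N})^{q}$.
\end{proof}

\begin{Lemma}[Bryant--Kov\'acs]\label{L:projective}
Suppose that $G$ is finite and $\Res_G(V)$ is faithful, and let $m=[G:Z]$. Then
$\Res_G(V)^{\otimes m}$ has a nonzero projective summand $Q$.
\end{Lemma}

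\begin{proof}
The eigenspaces of the elements of $G\setminus Z$ are finitely many proper
subspaces of $V$. As $k$ is infinite, some $v\neq0$ lies in none of them. Let
$g_1,\dots,g_m$ represent $G/Z$. No two of the vectors $v_i=g_iv$ are
proportional. Given $i$, we can thus choose linear forms $f_1,\dots,f_m$, all
nonzero at $v_i$, with $f_j(v_j)=0$ for $j\ne i$. Then
$f_1\otimes\dots\otimes f_m$ kills $v_j^{\otimes m}$ exactly when $j\ne i$, so
the $v_i^{\otimes m}$ are linearly independent. Their span $Q$ is therefore
induced from the $kZ$-module $kv^{\otimes m}$. As $kZ$ is semisimple, $Q$ is
projective over $kG$, hence injective, hence a summand.
\end{proof}

\subsection{The main theorem}

The following contains (i)--(iii) apart from (C). It needs none of the extra
hypotheses on $M$.

\begin{Theorem}\label{T:main}
Let $M$ be any monoid, and let $V$ be a $kM$-module of dimension $d\geq1$ on
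which no nonunit acts invertibly. There is $0<\theta<d$ such that the following
hold.
\begin{enumerate}
\item The module $V^{\otimes d(d+1)/2}$ has a nonzero summand on which all
nonunits act as zero.
\item We have $b(n)=b^G(n)+\cO(\theta^n)$ and $l(n)=l^G(n)+\cO(\theta^n)$. If
all simple $kG$-modules are one-dimensional, then $l(n)=d^n+\cO(\theta^n)$.
\item If $G$ is finite and $\Res_G(V)$ is faithful, then
$b(n)=a(n)+\cO(\theta^n)$ and $l(n)=k(n)+\cO(\theta^n)$. Moreover,
$b(n)/a(n)$ and $l(n)/k(n)$ are both $1+\cO\big((\theta/d)^n\big)$.
\end{enumerate}
In particular, \textup{(A)} and \textup{(B)} hold in all cases of \textup{(i)}
and \textup{(iii)}, whatever the value of $\lsec$.
\end{Theorem}

\begin{proof}
(a). This is Lemma \ref{L:staircase}.

(b). By (a), Lemma \ref{L:absorb} applies to the ideal of group modules. The
summand $P_n$ contributes equally to $b(n)$ and $b^G(n)$, and $R_n$ contributes
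at most $\dim R_n$ to either. The same goes for lengths. If all simple
$kG$-modules are one-dimensional, then $l^G(n)=d^n$.

(c). Take $U$ and $Q$ from Lemmas \ref{L:staircase} and \ref{L:projective}. The
summand $U\otimes V^{\otimes m}$ of $V^{\otimes(N+m)}$ is a group module, so
its projective $kG$-summand $U\otimes Q$ is a good $kM$-summand. Lemma
\ref{L:absorb} gives $V^{\otimes n}=P_n\oplus R_n$ with $P_n$ good and
$\dim R_n\in\cO(\theta^n)$, after enlarging $\theta<d$ if necessary.

Let $g$ run over the $p$-regular elements of $G$. We use the orthogonality
relations $|G|^{-1}\sum_g\Phi_i(g)\varphi_j(g^{-1})=\delta_{ij}$, see
\cite[\S18.1]{Se77}. They show that a $kG$-module with Brauer character $\psi$
has length $|G|^{-1}\sum_gT(g)\psi(g)$ and, if it is projective,
$|G|^{-1}\sum_gS(g)\psi(g)$ indecomposable summands. The Brauer character of
$P_n$ differs from $\chi^n$ by at most $\dim R_n$ at each $g$. Hence
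\[
l^G(n)=\frac1{|G|}\sum_gT(g)\chi(g)^n,\qquad
b(n)=\frac1{|G|}\sum_gS(g)\chi(g)^n+\cO(\dim R_n).
\]
The terms with $g\in Z$ add up to $k(n)$ and $a(n)$. For $g\notin Z$, the value
$\chi(g)$ is a sum of $d$ roots of unity that are not all equal, so
$|\chi(g)|<d$. Let $\mu<d$ be the largest of these moduli, or $0$ if there are
none. Then
\begin{equation}\label{E:error}
l^G(n)=k(n)+\cO(\mu^n),\qquad b(n)=a(n)+\cO(\mu^n+\dim R_n).
\end{equation}
Taking $\theta\geq\mu$ and using (b) gives the first claim. Projective
indecomposable $kG$-modules have dimension at most $|G|$, so
$l(n)\ge b(n)\ge(\dim P_n)/|G|$. Thus $a(n)$ and $k(n)$ have modulus at least
$d^n/(2|G|)$ for large $n$, and the claim on ratios follows.
\end{proof}

\begin{Example}
We note two special cases.
\begin{enumerate}
\item Let $M$ be finite, and suppose that only $1$ acts as the identity on $V$.
Each nonunit has an idempotent power different from $1$, so it cannot act
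invertibly. Hence parts 1 and 2 of \cite[Conjecture 1]{HT25a}, which are (A)
and (B), hold over $k$ for every finite monoid.
\item Let a semigroup act on $V$ by singular matrices. Adjoining a new identity
gives a monoid with trivial $G$, so $b(n)\sim l(n)\sim d^n$. This removes the
hypotheses from the semigroup asymptotics in \cite[\S4.1]{HT25c}.
\end{enumerate}
\end{Example}

\section{The variance}\label{S:variance}

It remains to discuss (C). Nothing above depends on this section.

\subsection{Eigenvalues}

The vertices of the \emph{fusion graph} $\Gamma^b$ are the indecomposable
summands of the $V^{\otimes n}$, $n\ge0$, up to isomorphism. Its adjacency
matrix, the \emph{action matrix}, records the decomposition of $V\otimes W$ for
each vertex $W$. Composition factors give a graph $\Gamma^l$ in the same way.
In (C), $\lsec$ is an eigenvalue of the relevant action matrix of second
largest modulus, the largest modulus being $d$.

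For infinite graphs this requires a convention. The one in \cite[\S5]{LTV25},
to which \cite{HT25c} refers, is a limit over finite cutoffs of the graph. With
it, (C) fails for both statistics, see Example \ref{X:cutoff}. We use
eigenvalues of the whole matrix instead.

\begin{Definition}\label{D:eigen}
Extend functions on vertices additively over summands (for $\Gamma^b$) or
composition factors (for $\Gamma^l$). Call $\lambda\in\mathbb{C}$ an
\textbf{eigenvalue} if there is a nonzero complex function $f$ on the vertices,
with $f(W)/\dim W$ bounded, such that $f(V\otimes W)=\lambda f(W)$ for all
vertices $W$. Let $\sigma_b$, respectively $\sigma_l$, be the supremum of $0$
and the moduli of the eigenvalues with $|\lambda|<d$.
\end{Definition}

For a finite graph these are the usual eigenvalues, and the supremum is
$|\lsec|$. In general, if $f$ is additive, multiplicative on tensor products,
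bounded by the dimension and equal to $1$ on the trivial module, then $f(V)$ is
an eigenvalue. This applies to the value of the Brauer character at a fixed
element, so the number $\mu$ in \eqref{E:error} satisfies
$\mu\le\min(\sigma_b,\sigma_l)$.

\subsection{Bounds}

We need two classical results.
\begin{itemize}
\item \emph{Levitzki's theorem} \cite[\S2.1]{RR00}: in a semigroup of nilpotent
operators on a space of dimension $L\geq1$, every product of $L$ elements is
zero.
\item \emph{Gelfand's formula} \cite[Chapters 10 and 11]{Ru91}: if $x$ lies in
a nonzero commutative unital complex Banach algebra, then $\lim\|x^n\|^{1/n}$
exists and equals $|f(x)|$ for some unital algebra homomorphism $f$ to
$\mathbb{C}$ of norm at most $1$.
\end{itemize}
The use of the second follows Benson and Symonds \cite{BS20}, as does the
argument below on projective tensor powers.

\begin{Theorem}\label{T:variance}\leavevmode
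\begin{enumerate}
\item Let $M$ be right-finite. In both cases of Notation \ref{N:characters} we
have $|l(n)-k(n)|\in\cO(\sigma_l^n)$.
\item Let $G$ be finite and $\Res_G(V)$ faithful. Then
$|b(n)-a(n)|\in\cO(r^n)$ for every $r>\sigma_b$. If $\Gamma^b$ is finite, this
also holds for $r=\sigma_b$.
\end{enumerate}
In particular, \textup{(C)} holds in \textup{(i)} and \textup{(iii)} whenever
the fusion graph is finite.
\end{Theorem}

\begin{proof}
(a). We have $l^G(n)=k(n)+\cO(\sigma_l^n)$, by \eqref{E:error} in the first
case and trivially in the second. It remains to bound $l^G(n)-l(n)$, and we may
assume $I\ne\emptyset$. For $y\in I$, let $f_y(W)$ count the nonzero
eigenvalues of $y$ on $W$, with algebraic multiplicity. This function has the
four properties listed after Definition \ref{D:eigen}, and $f_y(V)<d$. So
$s=\max_{y\in I}f_y(V)$ is at most $\sigma_l$.

Every $y\in I$ is nilpotent on $\Lambda^{s+1}V$. Let $L=\dim\Lambda^{s+1}V$,
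and let $I^L$ be the set of products of $L$ nonunits. By Levitzki's theorem its
elements kill $\Lambda^{s+1}V$. So they have rank at most $s$ on $V$, and at
most $s^n$ on $V^{\otimes n}$. Let $K\subseteq V^{\otimes n}$ be the submodule
of vectors killed by $I^L$. From $I=MX$ and $IM=I$ we get $I^L=MX^L$ by
induction. Thus $K$ is the common kernel of the elements of $X^L$, and has
codimension at most $|X|^Ls^n$. The spans of the sets $I^jK$ filter $K$ with
group modules as quotients, so $K$ has the same length over $M$ as over $G$.
Hence $|l^G(n)-l(n)|\le|X|^Ls^n$.

(b). In \eqref{E:error} we may take $R_n$ to be the sum of those indecomposable
summands of $V^{\otimes n}$ that are not good. It suffices to bound
$c_n=\dim R_n$. The formal sums $\sum z_W[W]$ over the vertices of $\Gamma^b$
with finite norm $\sum|z_W|\dim W$ form a commutative Banach algebra under the
tensor product. Divide by the closed ideal spanned by the good vertices. In the
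quotient, $[V]^n$ has norm $c_n$. If the quotient is zero we are done.
Otherwise Gelfand's formula shows that $\gamma=\lim c_n^{1/n}$ is the modulus
of an eigenvalue. The proof of Theorem \ref{T:main}(c) gives
$\gamma\le\theta<d$. So $\gamma\le\sigma_b$, which proves the first claim.

Now let $W$ be a vertex that is not good. Then no $W^{\otimes j}$ with $j\ge1$
is good. Indeed, an element acting as nonzero on $W$ does so on
$W^{\otimes j}$. Moreover, over $G$ the module $W$ is a summand of
$W\otimes W^*\otimes W$, via coevaluation and evaluation. So for $j\ge2$, if
$W^{\otimes j}$ is projective over $G$, then so is $W^{\otimes(j-1)}$.

If $W$ occurs $u$ times in $V^{\otimes n}$, $n\geq1$, then $V^{\otimes nj}$ has
$u^j$ copies of $W^{\otimes j}$ as a summand, whence $u^j\le c_{nj}$. Letting
$j\to\infty$ gives $u\le\gamma^n$. If there are only finitely many vertices, it
follows that $c_n\in\cO(\gamma^n)$.
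\end{proof}

\subsection{Counterexamples for infinite graphs}

Both examples satisfy the standing assumptions of \cite[Theorem 4.1.12]{HT25c}
and the hypotheses in (ii), and have finite $G$.

\begin{Example}\label{X:cutoff}
Let $k=\mathbb{C}$, and obtain $M$ by adjoining a new identity to the group
$I=\mathbb{Z}\times S_3$. Then $G$ is trivial and $a(n)=k(n)=d^n$. Let $D$ be
the one-dimensional group module, $z$ a character of $\mathbb{Z}$ of infinite
order, and $E$ the two-dimensional simple $\mathbb{C}S_3$-module. For
$V=D\oplus(z\boxtimes E)$ we have
\[
V^{\otimes n}\cong D^{\oplus(3^n-2^n)}\oplus(z^n\boxtimes E^{\otimes n}).
\]
The module $E^{\otimes n}$ is semisimple of length $(2^{n+1}+(-1)^n)/3$, so
\[
b(n)=l(n)=3^n-\tfrac13\big(2^n-(-1)^n\big).
\]
The only cycle in either fusion graph is the loop at $D$. All finite cutoffs
thus have their eigenvalues in $\{0,3\}$, and the cutoff convention gives
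$\lsec=0$. But the error is not polynomially bounded, so (C) fails.
\end{Example}

\begin{Example}
Let $p=2$ and let $M=G$ be the Klein four group. The $j$th syzygy $\Omega^j$ of
the trivial module is indecomposable of dimension $2j+1$, and
$\Omega^1\otimes\Omega^j$ is the sum of $\Omega^{j+1}$ and a free module, see
\cite[\S3.1, \S4.3]{Be91}. The module $V=\Omega^1\oplus\Omega^1$ is faithful,
and $V^{\otimes n}$ is the sum of $2^n$ copies of $\Omega^n$ and a free module.
Therefore
\[
a(n)=\tfrac14\,6^n,\qquad
b(n)=2^n+\tfrac14\big(6^n-2^n(2n+1)\big)=a(n)-(2n-3)2^{n-2}.
\]
An eigenfunction $f$ with eigenvalue $\lambda\ne6$ vanishes on $kG$, so
$f(\Omega^j)=(\lambda/2)^jf(\Omega^0)$. Hence $\sigma_b=2$, while cutoffs give
$\lsec=0$. The error has order $n2^n$, so (C) fails under both conventions.
Thus one cannot always take $r=\sigma_b$ in Theorem \ref{T:variance}(b), and
part 3 of \cite[Conjecture 1]{HT25a} is false as stated, already for groups.
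\end{Example}

\end{document}
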